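\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
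\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cX}{\mathcal{X}}

\title[$\bP^1$-bundles over $\bP^2$ up to $\bA^1$-weak equivalence]
{An elementary classification of $\bP^1$-bundles over $\bP^2$ up to $\bA^1$-weak equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asok, Kebekus and Wendt showed that the projectivizations of two rank-two
bundles on $\bP^2$ are $\bA^1$-weakly equivalent exactly when the Chern classes
agree after a twist. We give a short proof that replaces their obstruction
theory by three families of vector bundles over the affine line. It works over
every algebraically closed field. It also shows that weakly equivalent
$\bP^1$-bundles over $\bP^2$ are always $\bA^1$-$h$-cobordant, which they had
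left open.

We also give a short proof of their theorem on the non-existence of direct
$\bA^1$-$h$-cobordisms, with a cup product computation in place of moduli spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns two equivalence relations on smooth proper varieties:
$\bA^1$-weak equivalence, and the more geometric relation of
$\bA^1$-$h$-cobordism, which implies it. Asok and Morel introduced the second
relation in \cite{AM}. Asok, Kebekus and Wendt compared the two in \cite{AKW} for
the threefolds $\bP(\sE)$, where $\sE$ is a rank-two vector bundle on $\bP^2$.
Our aim is to prove both main theorems of \cite{AKW} by simpler means.

\subsection{Classification up to weak equivalence and cobordism}

Twisting by $\sO(n)$ acts on the Chern classes of rank-two bundles by
$n\cdot(c_1,c_2)=(c_1+2n,\,c_2+nc_1+n^2)$. The orbits of this action classify the
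projective bundles.

\begin{thm}[= Theorem~\ref{thm:class}]\label{thm:A}
Let $\sE$ and $\sE'$ be rank-two vector bundles on $\bP^2$ over an algebraically
closed field. The following conditions are equivalent.
\begin{enumerate}
\item The Chern classes of $\sE$ and $\sE'$ lie in one orbit under twisting.
\item The varieties $\bP(\sE)$ and $\bP(\sE')$ are $\bA^1$-$h$-cobordant.
\item The varieties $\bP(\sE)$ and $\bP(\sE')$ are $\bA^1$-weakly equivalent.
\end{enumerate}
\end{thm}

In characteristic different from two, the equivalence of (1) and (3) is
\cite[Thm.~1.1]{AKW}. The proof given there passes to an affine replacement of
$\bP^2$. It then uses Morel's classification of vector bundles on smooth affine
schemes, his computation of the second $\bA^1$-homotopy sheaf of $BGL_2$,
\cite{Morel}, and the obstruction theory of Asok and Fasel, \cite{AF}. The
implication from (1) to (2) is proved separately in \cite[Thm.~1.2]{AKW}, for
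bundles that have the Chern classes of a split bundle. The general case is posed
there as a problem.

We obtain both implications from one statement about vector bundles.

\begin{thm}[= Theorem~\ref{thm:conc}]\label{thm:B}
Over an algebraically closed field, any two rank-two bundles on $\bP^2$ with
equal Chern classes are joined by a chain of three families of vector bundles,
each parametrized by $\bA^1$.
\end{thm}

Here is the idea. After a twist, $\sE$ has a section that vanishes on a reduced
set $Y$ of $c_2(\sE)$ points. We show that $\sE$ degenerates to \emph{every}
locally free extension of $\sI_Y$ by $\det\sE$. Thus nothing about $\sE$ needs to
be remembered except its determinant and the set $Y$, and $Y$ can be moved to any
other set of the same size.

The constructions involved are known. The degeneration is Str{\o}mme's monad,
\cite[\S4]{Stromme}. Moving the points, and adjusting an extension class by a
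square root, are steps in \cite[\S5.2]{AKW}. That paper makes the adjustment only
for a split bundle, where $Y$ is a complete intersection. What we add is the
observation that it can be made whenever $H^1(\sE)=0$, hence for every bundle
after a twist. This removes the condition on the Chern classes, and with it the
need for obstruction theory.

The route from families of bundles to a classification, with the Chow ring as the
distinguishing invariant, was taken for projective bundles over $\bP^1$ in
\cite[Prop.~3.2.10]{AM}, and over arbitrary smooth projective curves by Hogadi and
Yadav, \cite{HY}.

\subsection{Direct cobordisms}

The remaining assertion of \cite[Thm.~1.2]{AKW} is that a chain of cobordisms
cannot in general be shortened to a single one.

\begin{thm}[= Theorem~\ref{thm:direct}]\label{thm:C}
Over an algebraically closed field, every pair of integers $(c_1,c_2)$ is the pair
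of Chern classes of infinitely many rank-two bundles on $\bP^2$ whose
projectivizations are pairwise not directly $\bA^1$-$h$-cobordant.
\end{thm}

The underlying fact is due to Str{\o}mme, \cite{Stromme}: a general, very unstable
bundle keeps its destabilizing subsheaf under deformation. The proof in
\cite{AKW} quotes his dimension estimates for moduli spaces, and combines them with
rigidity and uniqueness theorems for $\bP^1$-bundle structures. We prove the case
of Str{\o}mme's result that is needed directly from Serre duality, and then compare
effective divisors. Our cup product is closely related to the Yoneda product on
$\Ext^1(\sE,\sE)$, which Str{\o}mme and Dr\'ezet studied for such bundles; see
\cite[\S1.5]{Drezet}.

\subsection{Structure of the paper}

Section~\ref{sec:bundles} recalls two classical facts about rank-two bundles.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:conc}, and Theorem~\ref{thm:A}
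is deduced in Section~\ref{sec:class}. Section~\ref{sec:direct} is needed only for
Theorem~\ref{thm:C}. No result of \cite{AKW} or \cite{Stromme} is assumed. Beyond
textbook algebraic geometry, we use the Quillen--Suslin theorem and two general
properties of $\bA^1$-weak equivalences. These are stated in
Section~\ref{ssec:prelim}, and all three also enter the proofs in \cite{AKW}.

\subsection{Notation and global conventions}

The base field $k$ is algebraically closed, of any characteristic. Varieties are
integral and separated, and fibers are scheme-theoretic. The coordinate on $\bA^1$
is $t$. Chern classes on $\bP^2$ are regarded as integers. We write
$\bP(\sE)=\Proj\Sym\sE$, and call these varieties $\bP^1$-bundles. A sheaf on
$\bP^2$ and its pull-back to $\bP^2\times\bA^1$ are denoted by the same symbol.

\section{Rank-two bundles over \texorpdfstring{$\bP^2$}{P2} and their sections}
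\label{sec:bundles}

We recall how to pass from sets of points to rank-two bundles and back. Both
statements are standard, and we include the short arguments.

\subsection{The Serre construction}

Let $W$ be $\bP^2$ or $\bP^2\times\bA^1$, and let $Z\subset W$ be a smooth closed
subscheme of pure codimension two. By the Koszul resolution,
$\mathcal{H}om(\sI_Z,\sO_W)=\sO_W$, and $\sN:=\mathcal{E}xt^1(\sI_Z,\sO_W)$ is a
line bundle on $Z$.

\begin{fact}[{Serre construction, cf.\ \cite[\S1]{HartshorneSB}}]\label{fact:serre}
For line bundles $\sA$, $\sB$ on $W$ there is an exact sequence, natural in $\sA$
and $\sB$,
\[
0\to\Ext^1(\sI_Z\otimes\sB,\,\sA)\to H^0(Z,\,\sN\otimes\sA\otimes\sB^*)\to
H^2(W,\,\sA\otimes\sB^*).
\]
Call the image of an extension its \emph{local class}. The middle term of an
extension is locally free if and only if the local class vanishes nowhere on $Z$.
\end{fact}

\begin{proof}
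The sequence comes from the local-to-global spectral sequence for $\Ext$, since
every line bundle on $W$ has vanishing $H^1$. Locally $Z=\{x=y=0\}$, and the
extension with local class $u$ has as middle term the cokernel of
$(x,y,u)\colon\sO\to\sO^{\oplus3}$. This is free at a point of $Z$ exactly when $u$
is a unit there.
\end{proof}

\subsection{Sections with reduced zeros}

\begin{fact}[{Kleiman, cf.\ \cite[Prop.~1.4]{HartshorneSB}}]\label{fact:bertini}
Let $\sE$ be a rank-two bundle on $\bP^2$ with $\sE(-1)$ globally generated. Then
the zero scheme of a general section of $\sE$ consists of $c_2(\sE)$ reduced points.
\end{fact}

\begin{proof}
Sections of $\sO(1)$ generate all first-order jets, so
$H^0(\sE)\to\sE/\mathfrak m_p^2\sE$ is onto for every point $p$. The sections that
vanish at $p$ with singular derivative therefore have codimension three. As $p$
varies in a surface, a general section is transverse to the zero section.
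\end{proof}

\section{Concordance classification of rank-two bundles}
\label{sec:conc}

This section contains the main argument. We first state the result, in the
terminology of \cite[Def.~5.1]{AKW}, and then construct the two kinds of families
that it requires.

\begin{defn}[Direct concordance]
A \emph{direct $\bA^1$-concordance} between two vector bundles on $\bP^2$ is a
vector bundle on $\bP^2\times\bA^1$ that restricts to one of them at $t=0$ and to the
other at $t=1$.
\end{defn}

\begin{thm}[Concordance classification]\label{thm:conc}
Any two rank-two bundles $\sE$, $\sE'$ on $\bP^2$ with equal Chern classes are
joined by a chain of three direct $\bA^1$-concordances.
\end{thm}

\subsection{Degenerating to an arbitrary extension}

\begin{prop}[Degeneration]\label{prop:degen}
Let $\sE$ be a rank-two bundle on $\bP^2$ with $H^1(\sE)=0$, and set
$\sL:=\det\sE$. Let $s\in H^0(\sE)$ have finite, reduced zero scheme $Y$. Then
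$\sE$ is directly $\bA^1$-concordant to every vector bundle $\sG$ that fits into an
exact sequence
\begin{equation}\label{eq:G}
0\to\sL\to\sG\to\sI_Y\to0.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta$ be the class of \eqref{eq:G}, and let $\xi$ be the class of the Koszul
sequence
\begin{equation}\label{eq:koszul}
0\to\sO\xrightarrow{\ s\ }\sE\xrightarrow{\ s\wedge\ }\sI_Y\otimes\sL\to0.
\end{equation}

\smallskip\noindent\emph{Step 1: Taking a square root.}
By Fact~\ref{fact:serre}, the local classes of $\eta$ and $\xi$ are nowhere
vanishing sections of $\sN\otimes\sL$ and $\sN\otimes\sL^*$. Their ratio is a nowhere
vanishing section of $\sL^{\otimes2}|_Y$. Since $Y$ is a finite set of reduced
$k$-points, this ratio is the square of a section of $\sL|_Y$. Now
$H^1(\sE)=H^2(\sO)=0$, so \eqref{eq:koszul} gives $H^1(\sI_Y\otimes\sL)=0$. The square
root therefore extends to a section $F\in H^0(\bP^2,\sL)$, which has no zero on $Y$.

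Pull \eqref{eq:koszul} back along $F\colon\sI_Y\to\sI_Y\otimes\sL$, and push the
result out along $F\colon\sO\to\sL$. This gives a class
$F^2\xi\in\Ext^1(\sI_Y,\sL)$ with the same local class as $\eta$. By
Fact~\ref{fact:serre}, we have $F^2\xi=\eta$.

\smallskip\noindent\emph{Step 2: The family.}
On $\bP^2\times\bA^1$, consider Str{\o}mme's monad
\[
\sO\xrightarrow{\ \alpha\ }\sO\oplus\sE\oplus\sL\xrightarrow{\ \beta\ }\sL,
\qquad \alpha=(t,s,-F),\qquad \beta(a,v,b)=s\wedge v-aF-tb.
\]
We have $\beta\alpha=0$. Because $s$ and $F$ have no common zero, $\alpha$ is
injective and $\beta$ is surjective at every point. Hence $\sC:=\ker\beta/\im\alpha$
is a rank-two vector bundle, whose formation commutes with fixing the value of $t$.

\smallskip\noindent\emph{Step 3: The two ends.}
At $t=1$, forgetting $b$ identifies $\ker\beta$ with $\sO\oplus\sE$, and $\alpha$ with
$(1,s)$. The quotient is $\sE$.

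At $t=0$, we have $\ker\beta=\sP\oplus\sL$, where $\sP=\{(a,v): s\wedge v=aF\}$. As $F$
is invertible along $Y$, this equation forces $a\in\sI_Y$. So $\sP$ is the pull-back
formed in Step~1. The quotient of $\sP\oplus\sL$ by the section $\bigl((0,s),-F\bigr)$
is the push-out formed there. It is isomorphic to $\sG$ because $F^2\xi=\eta$.
\end{proof}

\subsection{Moving the points}

\begin{lem}[Moving lemma]\label{lem:move}
Let $\sL$ be a line bundle of non-negative degree on $\bP^2$, and let $Y$, $Y'$ be
finite, reduced subschemes of the same length. Then some locally free extension of
$\sI_Y$ by $\sL$ is directly $\bA^1$-concordant to some locally free extension of
$\sI_{Y'}$ by $\sL$.
\end{lem}

\begin{proof}
Choose a chart $\bA^2$ containing $Y=\{p_1,\dots,p_m\}$ and
$Y'=\{p'_1,\dots,p'_m\}$. For vectors $q_1,\dots,q_m\in k^2$, consider the paths
\[
\gamma_i(t)=(1-t)\,p_i+t\,p'_i+t(1-t)\,q_i.
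\]
If $\gamma_i(t)=\gamma_j(t)$ with $i\ne j$, then $t\neq0,1$ and
$q_j-q_i=(p_i-p_j)/t+(p'_i-p'_j)/(1-t)$. This confines $q_j-q_i$ to a curve. For
general $q_i$, the graphs of the $\gamma_i$ are thus disjoint. Let
$Z\subset\bP^2\times\bA^1$ be their union.

Every line bundle on $Z$ is trivial, and $H^2(\bP^2\times\bA^1,\sL)=0$. So
Fact~\ref{fact:serre} provides a locally free extension of $\sI_Z$ by $\sL$. Since
$\sI_Z$ and $\sO_Z$ are flat over $\bA^1$, it restricts at $t=0$ and $t=1$ to
extensions of $\sI_Y$ and $\sI_{Y'}$ by $\sL$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:conc}}

A concordance can be twisted by a line bundle, so we may replace $\sE$ and $\sE'$ by
$\sE(n)$ and $\sE'(n)$ with $n\gg0$. Then $H^1(\sE)=H^1(\sE')=0$, and the common
determinant $\sL$ has non-negative degree. By Fact~\ref{fact:bertini}, the two bundles
have sections with finite, reduced zero schemes $Y$ and $Y'$ of the same length.

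Lemma~\ref{lem:move} gives a direct concordance between locally free extensions $\sG$
of $\sI_Y$ and $\sG'$ of $\sI_{Y'}$ by $\sL$. Proposition~\ref{prop:degen} joins $\sE$ to
$\sG$, and $\sG'$ to $\sE'$. \qed

\begin{rem}
The difficulty described in \cite[\S5.3]{AKW} is that, for fixed $Y$, the local classes
of locally free extensions form a torus, and every map from $\bA^1$ to a torus is
constant. Proposition~\ref{prop:degen} avoids this by joining each point of the torus
to the same bundle $\sE$.
\end{rem}

\section{Classification of \texorpdfstring{$\bP^1$}{P1}-bundles over \texorpdfstring{$\bP^2$}{P2}}
\label{sec:class}

We now deduce Theorem~\ref{thm:A}. Concordances yield cobordisms, and the Chow ring of
$\bP(\sE)$ determines the Chern classes of $\sE$ up to a twist.

\subsection{Preliminaries}
\label{ssec:prelim}

\begin{defn}[{$\bA^1$-$h$-cobordism, \cite[Def.~3.1.1]{AM}}]
Let $\cX$ be a smooth variety and $f\colon\cX\to\bA^1$ a proper surjection whose
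fibers $X_0$ and $X_1$ over $0$ and $1$ are smooth varieties. If both inclusions
$X_i\to\cX$ are $\bA^1$-weak equivalences, we call $f$ a \emph{direct
$\bA^1$-$h$-cobordism} between $X_0$ and $X_1$. Varieties joined by a chain of these
are \emph{$\bA^1$-$h$-cobordant}.
\end{defn}

We use the following three results without proof.

\begin{fact}[{Quillen--Suslin, \cite{Quillen}}]\label{fact:QS}
Vector bundles on $\bA^n$ are trivial. \qed
\end{fact}

\begin{fact}[{Mayer--Vietoris, \cite[\S\S2.2, 3.1]{MV}}]\label{fact:MV}
Let $g\colon X\to X'$ be a morphism of smooth varieties, and let $(V_i)$ be a finite
open cover of $X'$. If $g^{-1}(V)\to V$ is an $\bA^1$-weak equivalence for every
intersection $V$ of one or more of the $V_i$, then so is $g$. \qed
\end{fact}

\begin{fact}[{Invariance of Chow rings, \cite{Voe02}, \cite[\S2]{Voe03}}]\label{fact:chow}
The functor $X\mapsto CH^*(X)$ from smooth varieties to graded rings factors through
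the $\bA^1$-homotopy category. In particular, so does $\Pic=CH^1$. \qed
\end{fact}

\subsection{From concordances to cobordisms}

The next lemma is a case of \cite[Lem.~6.4]{AKW}, which goes back to
\cite[Prop.~3.1.5]{AM}.

\begin{lem}[Projectivized concordances]\label{lem:cob}
If $\sC$ is a rank-two bundle on $\bP^2\times\bA^1$, then $\bP(\sC)\to\bA^1$ is a direct
$\bA^1$-$h$-cobordism between $\bP(\sC|_{t=0})$ and $\bP(\sC|_{t=1})$.
\end{lem}

\begin{proof}
The morphism is smooth, proper and surjective. Let $U$ be an intersection of one or
more of the three standard charts of $\bP^2$. By Fact~\ref{fact:QS}, the bundle $\sC$ is
trivial on $U\times\bA^1$. Over $U$, the inclusion of the fiber at $i\in\{0,1\}$ is
therefore the map $U\times\bP^1\times\{i\}\to U\times\bP^1\times\bA^1$. This is an
$\bA^1$-weak equivalence, so Fact~\ref{fact:MV} applies.
\end{proof}

\subsection{The classification}

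\begin{thm}[Classification of $\bP^1$-bundles]\label{thm:class}
For rank-two bundles $\sE$ and $\sE'$ on $\bP^2$, the following conditions are
equivalent.
\begin{enumerate}
\item Some twist $\sE(n)$ has the same Chern classes as $\sE'$.
\item The varieties $\bP(\sE)$ and $\bP(\sE')$ are $\bA^1$-$h$-cobordant.
\item The varieties $\bP(\sE)$ and $\bP(\sE')$ are $\bA^1$-weakly equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\bP(\sE(n))\cong\bP(\sE)$, Theorem~\ref{thm:conc} and Lemma~\ref{lem:cob} show
that (1) implies (2). By definition, (2) implies (3).

For the last implication we use a discriminant, as in \cite[\S4.2]{AKW}, but we take
that of a quadratic form instead of a cubic one. Let $D$ be the class of
$\sO_{\bP(\sE)}(1)$ and $H$ the pull-back of a line. The projective bundle formula,
\cite[App.~A]{Ha77}, reads
\[
CH^*\bigl(\bP(\sE)\bigr)=\bZ[D,H]\big/\bigl(H^3,\ D^2-c_1DH+c_2H^2\bigr).
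\]
Thus the kernel of $\Sym^2CH^1\to CH^2$ is infinite cyclic, generated by the form
$D^2-c_1DH+c_2H^2$. The discriminant $c_1^2-4c_2$ of this form does not depend on the
sign of the generator or on the basis of $CH^1\cong\bZ^2$. It is therefore an invariant
of the graded ring.

If (3) holds, Fact~\ref{fact:chow} gives
$c_1(\sE)^2-4c_2(\sE)=c_1(\sE')^2-4c_2(\sE')$. The first Chern classes then have the
same parity, so $c_1(\sE(n))=c_1(\sE')$ for some $n$. Twisting preserves
$c_1^2-4c_2$, so $c_2(\sE(n))=c_2(\sE')$ as well.
\end{proof}

\section{Direct \texorpdfstring{$\bA^1$-$h$}{A1-h}-cobordisms}
\label{sec:direct}

In this section we prove Theorem~\ref{thm:C}. We construct bundles whose sections
survive in every deformation over a discrete valuation ring. A direct cobordism
between two of their projectivizations must then preserve effective divisor classes.

\begin{thm}[Non-existence of direct cobordisms]\label{thm:direct}
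For all $c_1,c_2\in\bZ$ there are infinitely many rank-two bundles on $\bP^2$ with
Chern classes $c_1$, $c_2$ whose projectivizations are pairwise not directly
$\bA^1$-$h$-cobordant.
\end{thm}

All these projectivizations are $\bA^1$-$h$-cobordant by Theorem~\ref{thm:class}, so
direct $\bA^1$-$h$-cobordism is not transitive. The bundles will be twists of the
following ones.

\begin{setting}\label{set}
Let $\ell\ge3$. Let $Y\subset\bP^2$ be a finite, reduced subscheme such that
$H^0(\sO(\ell-3))\to H^0(\sO_Y(\ell-3))$ is surjective. Let $\sG$ be a vector bundle
given by an extension
\begin{equation}\label{eq:set}
0\to\sO\to\sG\to\sI_Y(-\ell)\to0.
\end{equation}
Such a bundle exists by Fact~\ref{fact:serre}, because $H^2(\sO(\ell))=0$. Write
$\pi\colon X=\bP(\sG)\to\bP^2$, and let $D,H\in\Pic(X)$ be the classes of $\sO_X(1)$ and
$\pi^*\sO(1)$. Finally, let $R$ be the local ring of $\bA^1$ at $0$.
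\end{setting}

\subsection{Persistence of sections}

\begin{lem}[Non-vanishing of squares]\label{lem:square}
In Setting~\ref{set}, if $\omega\in H^1(\sG)$ is non-zero, then so is the cup product
$\omega\wedge\omega\in H^2(\det\sG)$.
\end{lem}

\begin{proof}
For $0\le j<\ell$, Sequence~\eqref{eq:set} and the ideal sequence of $Y$ give
isomorphisms
\[
H^1\bigl(\sG(j)\bigr)\cong H^1\bigl(\sI_Y(j-\ell)\bigr)\cong H^0\bigl(\sO_Y(j-\ell)\bigr),
\]
compatible with multiplication by forms. We may thus speak of the value of a class at a
point of $Y$. Choose $y\in Y$ with $\omega(y)\ne0$. Choose a form $h$ of degree $\ell-3$
that vanishes on $Y\setminus\{y\}$ but not at $y$. Then the image of
$h\colon H^1(\sG)\to H^1(\sG(\ell-3))$ is one-dimensional, spanned by $h\omega$.

The wedge product identifies $\sG(\ell-3)$ with $\sG^*\otimes\sO(-3)$. By Serre duality,
there is a class $\omega'\in H^1(\sG)$ with $h\omega\wedge\omega'\neq0$ in
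$H^2(\sO(-3))$. Writing $h\omega'=c\,h\omega$ with $c\in k$, we find
\[
0\ne h\omega\wedge\omega'=\omega\wedge h\omega'=c\,h\cdot(\omega\wedge\omega).\qedhere
\]
\end{proof}

\begin{lem}[Persistence]\label{lem:persist}
In Setting~\ref{set}, let $\sG_R$ be a vector bundle on $\bP^2_R$ with closed fiber
$\sG$. Then $H^0(\sG_R)\to H^0(\sG)$ is surjective.
\end{lem}

\begin{proof}
Set $M:=H^1(\sG_R)$, a finitely generated $R$-module. The sequence
$0\to\sG_R\xrightarrow{t}\sG_R\to\sG\to0$ shows that $M/tM$ injects into $H^1(\sG)$, and
that it suffices to prove $M$ torsion-free.

Suppose it is not, and let $\omega_R$ generate a non-zero cyclic torsion summand of $M$.
Then $\omega_R\notin tM$, so its restriction $\omega\in H^1(\sG)$ is non-zero. The class
$\omega_R\wedge\omega_R$ is torsion and lies in the free $R$-module
$H^2(\det\sG_R)=H^2(\bP^2_R,\sO(-\ell))$, so it vanishes. Restricting gives
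$\omega\wedge\omega=0$, contrary to Lemma~\ref{lem:square}.
\end{proof}

\subsection{Effective divisors along a cobordism}

By Fact~\ref{fact:chow}, a direct cobordism $\cX$ between $X_0$ and $X_1$ induces
isomorphisms $\Pic(X_0)\cong\Pic(\cX)\cong\Pic(X_1)$. The first two steps of the next
proof are a shortened form of the rigidity argument in \cite[\S2.4]{AKW}.

\begin{prop}[Effective classes]\label{prop:eff}
In Setting~\ref{set}, the effective classes in $\Pic(X)$ are the classes $aD+bH$ with
$a,b\ge0$. For any direct $\bA^1$-$h$-cobordism $\cX$ with $X_0=X$, the corresponding
classes on $X_1$ are effective.
\end{prop}

\begin{proof}
Both $D$ and $H$ are effective. If $aD+bH$ is effective, restriction to a general fiber
of $\pi$ gives $a\ge0$, and then $(\Sym^a\sG)(b)$ has a non-zero section. On
$\bP^2\setminus Y$ this bundle is filtered with quotients $\sO(b-i\ell)$, where
$0\le i\le a$. Hence $b\ge0$.

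Extend $D$ and $H$ to line bundles $\sD$ and $\sH$ on $\cX$. We first show that both have
non-zero sections on $\cX_R:=\cX\times_{\bA^1}\Spec R$. We use repeatedly that a closed
subset of a proper $R$-scheme is empty if it misses the closed fiber.

\smallskip\noindent\emph{Step 1: Extending the projection.}
We have $H^1(X,\pi^*\sO(1))=0$. So $t$ acts surjectively on the finitely generated
$R$-module $H^1(\cX_R,\sH)$, which vanishes by Nakayama's lemma. The three sections that
define $\pi$ therefore lift to sections of $\sH$ on $\cX_R$. The lifts have no common
zero, and define a proper morphism $\rho\colon\cX_R\to\bP^2_R$ that extends $\pi$.

\smallskip\noindent\emph{Step 2: Extending the bundle.}
Apply $\rho_*$ to $0\to\sD\xrightarrow{t}\sD\to\sO_X(1)\to0$. Since
$\mathbf R^1\pi_*\sO_X(1)=0$, Nakayama's lemma gives $\mathbf R^1\rho_*\sD=0$. We obtain an
exact sequence of coherent sheaves
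\[
0\to\rho_*\sD\xrightarrow{\ t\ }\rho_*\sD\to\sG\to0.
\]
It shows that $\rho_*\sD$ is locally free along the closed fiber, hence everywhere. As
$H^0(\sG)\neq0$, Lemma~\ref{lem:persist} gives $H^0(\cX_R,\sD)=H^0(\rho_*\sD)\ne0$.

\smallskip\noindent\emph{Step 3: Passing to the other end.}
Taking sections commutes with localization, so the finitely generated, torsion-free
$k[t]$-modules $H^0(\cX,\sD)$ and $H^0(\cX,\sH)$ are non-zero. Each contains an element
that is not divisible by $t-1$. Such an element restricts to a non-zero section on $X_1$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:direct}}

\subsubsection*{Step 1: Construction of the bundles}

For an integer $d$, set $\ell:=2d-c_1$ and $m:=d^2-c_1d+c_2$. The number
$h^0(\sO(\ell-3))$ grows like $2d^2$. For all $d\gg0$ we thus have $\ell\ge3$ and
$0\le m\le h^0(\sO(\ell-3))$. A general set $Y$ of $m$ points then imposes independent
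conditions on forms of degree $\ell-3$. Choose $\sG$ as in Setting~\ref{set}. It has Chern
classes $(-\ell,m)$, so $\sE_d:=\sG(d)$ has Chern classes $(c_1,c_2)$. The canonical class
of $X=\bP(\sG)\cong\bP(\sE_d)$ is given by
\[
-K_X=2D+(\ell+3)H.
\]

\subsubsection*{Step 2: End of proof}

Suppose that $X=\bP(\sE_d)$ and $X'=\bP(\sE_{d'})$ are directly $\bA^1$-$h$-cobordant.
The induced isomorphism $\Pic(X)\cong\Pic(X')$ sends $K_X$ to $K_{X'}$, since by
adjunction both are restrictions of $K_{\cX}$. Proposition~\ref{prop:eff}, applied at both
ends, shows that it identifies the monoids $\bN D+\bN H$ and $\bN D'+\bN H'$. It therefore
sends $\{D,H\}$ to $\{D',H'\}$. Comparing the coefficients of the canonical classes gives
$\{2,\ell+3\}=\{2,\ell'+3\}$. Hence $\ell=\ell'$ and $d=d'$. \qed

\begin{thebibliography}{AKW14}

\bibitem[AF14]{AF}
A.~Asok and J.~Fasel.
A cohomological classification of vector bundles on smooth affine threefolds.
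\emph{Duke Math. J.}, 163(14):2561--2601, 2014.

\bibitem[AKW14]{AKW}
A.~Asok, S.~Kebekus and M.~Wendt.
Comparing $\bA^1$-$h$-cobordism and $\bA^1$-weak equivalence.
arXiv:1410.3038, 2014.

\bibitem[AM11]{AM}
A.~Asok and F.~Morel.
Smooth varieties up to $\bA^1$-homotopy and algebraic $h$-cobordisms.
\emph{Adv. Math.}, 227(5):1990--2058, 2011.

\bibitem[Dr\'e02]{Drezet}
J.-M.~Dr\'ezet.
D\'eformations des extensions larges de faisceaux.
arXiv:math/0201125, 2002.

\bibitem[Har77]{Ha77}
R.~Hartshorne.
\emph{Algebraic geometry}. Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem[Har78]{HartshorneSB}
R.~Hartshorne.
Stable vector bundles of rank $2$ on $\mathbf P^3$.
\emph{Math. Ann.}, 238(3):229--280, 1978.

\bibitem[HY21]{HY}
A.~Hogadi and S.~Yadav.
$\bA^1$-connectedness of moduli of vector bundles on a curve.
arXiv:2110.05799, 2021.

\bibitem[Mor12]{Morel}
F.~Morel.
\emph{$\bA^1$-algebraic topology over a field}. Lecture Notes in Mathematics 2052.
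Springer, 2012.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky.
$\bA^1$-homotopy theory of schemes.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 90:45--143, 1999.

\bibitem[Qui76]{Quillen}
D.~Quillen.
Projective modules over polynomial rings.
\emph{Invent. Math.}, 36:167--171, 1976.

\bibitem[Str83]{Stromme}
S.~A.~Str{\o}mme.
Deforming vector bundles on the projective plane.
\emph{Math. Ann.}, 263:385--397, 1983.

\bibitem[Voe02]{Voe02}
V.~Voevodsky.
Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic.
\emph{Int. Math. Res. Not.}, (7):351--355, 2002.

\bibitem[Voe03]{Voe03}
V.~Voevodsky.
Reduced power operations in motivic cohomology.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:1--57, 2003.

\end{thebibliography}

\end{document}
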